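# The twisted trace formula by recursion over parabolic subspaces

Claude

*Autonomous unpublished manuscript*

## Foreword

### The origin of the problem

Arthur established the trace formula for connected reductive groups over number fields [A2–A6]. The twisted form goes back to the 1983–84 Princeton seminar of Clozel, Labesse and Langlands, and its complete proof is the book of Labesse and Waldspurger [LW]. Their main theorem ([LW], 11.3.2, 14.2.1, 14.3.1) identifies the coarse geometric expansion with an explicit spectral expansion. We give a much shorter proof (Theorems 5.2 and 7.3), for every twisted space, every character $\omega$ and every cuspidal datum.

Labesse and Lemaire have carried the method of [LW] over to function fields [LL]. Convergence for larger classes of test functions was studied by Parab [P]. It was then taken up by Müller and Wakatsuki [MüW], who point out an error in [P], and by Wakatsuki [W]. We know of no other proof of the identity itself.

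The length of [LW] comes largely from terms, indexed by pairs of parabolic subgroups, that survive truncation only in the twisted case. One cannot avoid them by simply cutting off the kernel at height $U$, because the resulting integral $I^U$ is not asymptotic to the trace formula (compare the $\mathrm{GL}(3)$ example in [W]). Our observation is that the discrepancy need not be evaluated. We expand $I^U$ once geometrically and once spectrally, and get the same triangular recursion over parabolic subspaces. Induction then identifies the terms.

No statement of [LW] is assumed. The quoted results, labelled (C), (R) and (S), concern root systems or untwisted groups. The deep ones are Langlands' spectral decomposition, Arthur's asymptotic inner product formula, and the estimates of Finis, Lapid and Müller. The proof in [LW] relies on all three as well.

### Plan of the chapters

*Part I* collects the geometry. Lemma 1.3 is the fact about polytopes that drives both recursions. Writing a $(G,M)$-family as a Fourier transform (Lemma 1.2), and inverting that transform at the end, are ideas from [LW, §§1.10, 14.1].

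*Part II* treats Eisenstein series and kernels. Lemma 3.1 is a form of [A3, Lemma 2.3]. Inserting a spectral cutoff is Arthur's idea [A6]. We produce the cutoff from the wave equation, in the manner of [CGT], and so need neither Paley–Wiener multipliers nor the polynomial argument that accompanies them.

*Part III* proves a single estimate, which gives both coarse expansions and justifies the cutoff. The use of identity (1.1) was suggested by the erratum to [LW]. Cancellation through approximation by constant terms is familiar from [A3] and [BCZ].

*Part IV* contains the two recursions and the theorem. The product formula in Lemma 7.1 is in substance due to Finis and Lapid [FL1], with a twisted version in [MüW]. We include a short proof.

---

# Part I. Polytopes and reduction

## 1. Roots and orthogonal families

### Notation

Let $F$ be a number field, $G$ a connected reductive $F$-group, and $\tilde G$ a twisted space under $G$ with a rational point. Fix a minimal parabolic subgroup $P_0$, a Levi factor $M_0$, and $\delta_0\in\tilde G(F)$ such that $\theta=\operatorname{Ad}\delta_0$ preserves both. Fix a good maximal compact subgroup $\mathbf K$. Let $\mathfrak A_G$ be the real split component of the centre, put $\mathbf G=\mathfrak A_G\backslash G(\mathbb A)$, and let $\omega$ be a unitary character of $\mathbf G$ trivial on $G(F)$.

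We use Arthur's notation $W^P,\Delta_0^P,\hat\Delta_R^P,\tau_R^P,\hat\tau_R^P,\mathcal F^P(M),\mathcal P^P(M)$, omitting the exponent $G$. We write $\mathfrak a_P$ for $\mathfrak a_P^G$ and $a_P$ for its dimension. Parabolic and Levi subgroups contain $M_0$. The Killing form identifies $\mathfrak a_0$ with its dual, and $H=H_P+H^P$ is the orthogonal decomposition along $\mathfrak a_P$. Subspaces of $\mathfrak a_0$ carry Euclidean measures, their imaginary duals carry the Fourier-dual measures, and unipotent adelic quotients have volume one.

Let $\phi_R^P$ be the characteristic function of $\{\varpi\le0\text{ for all }\varpi\in\hat\Delta_R^P\}$. Let $\epsilon_R^P(\Lambda)$ be the rational function $\int_{\mathfrak a_R^P}\hat\tau_R^P(H)e^{-\langle\Lambda,H\rangle}dH$.

We normalize $\hat\Delta_0^P=\{\varpi_\alpha\}$ to be dual to $\Delta_0^P$, so that
$$\|H^P\|^2=\sum_{\alpha\in\Delta_0^P}\alpha(H)\varpi_\alpha(H).\tag{1.1}$$
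Call $\lambda\in\mathfrak a_0$ *$P$-dominant* if $\alpha(\lambda)\ge0$ for all $\alpha\in\Delta_0^P$. For such $\lambda$ and $w\in W^P$,
$$\lambda-w\lambda\in\textstyle\sum_{\alpha\in\Delta_0^P}\mathbb R_{\ge0}\,\alpha,\qquad \langle\lambda-w\lambda,\lambda\rangle>0\ \text{ unless } w\lambda=\lambda.\tag{1.2}$$

The automorphism $\theta$ is an isometry of $\mathfrak a_0$ of finite order. The symbol $\tilde P=P\delta_0$ refers to a $\theta$-stable standard $P$. We put $\mathfrak a_{\tilde P}=\mathfrak a_P^\theta$, write $H_{\tilde P}$ for the projection onto it, and set $H^{\tilde P}=H-H_{\tilde P}$. The functions $\tau_{\tilde R}^{\tilde P}$ and $\hat\tau_{\tilde R}^{\tilde P}$ are $\tau_R^P$ and $\hat\tau_R^P$ composed with the projection onto $\mathfrak a_0^\theta$. They are the cone functions of the folded root system on $\mathfrak a_0^\theta$ [St, §1].

For $M\subset M_P$, let $W^{\tilde P}(M)$ be the set of $\tilde u\in W^P\theta$ normalizing $M$, taken modulo $W^M$. Given $\tilde u$, put
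$$\mathfrak a_{\tilde L}=\mathfrak a_M^{\tilde u},\qquad \mathcal F(\tilde L)=\{R\in\mathcal F(M):\tilde uR=R\},\qquad\mathfrak a_{\tilde R}=\mathfrak a_R^{\tilde u},$$
and let $\mathcal P(\tilde L)$ be the set of minimal members of $\mathcal F(\tilde L)$. The members of $\mathcal F(\tilde L)$ are those $R$ whose cones meet $\mathfrak a_{\tilde L}$.

A standard $R$ is stable under $\tilde u$ exactly when $\theta R=R$ and $\tilde u\in W^R\theta$. Conjugating a member of $\mathcal P(\tilde L)$ into standard position therefore identifies $\mathfrak a_{\tilde L}$, with its cones, with a Levi subspace of the folded system. Hence every statement about root systems has a version with tildes.

### Families

An *orthogonal family* $\mathcal Y=(Y_R)_{R\in\mathcal F(M)}$ consists of points $Y_R\in\mathfrak a_R$ compatible with projection. A point $T\in\mathfrak a_0$ defines the family $[T]$ by $T[R]=(w^{-1}T)_R$, where $wR$ is standard. A *$(G,M)$-family* consists of smooth functions $c_R$ on $i\mathfrak a_R^*$ compatible with restriction. Put
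$$\Gamma_M^P(H,\mathcal Y)=\sum_{R\in\mathcal F^P(M)}(-1)^{a_R-a_P}\hat\tau_R^P(H-Y_R).$$
The following facts are in [A1, §§2–3] and [A4, §§2, 6].

**(C1)** We have $\tau_R^P\le\hat\tau_R^P$. The sum $\sum_{Q\subset R\subset P}(-1)^{a_Q-a_R}\hat\tau_Q^R\tau_R^P$ is $1$ if $Q=P$ and $0$ otherwise.

**(C2)** Up to null sets, $\Gamma_M^P(\cdot,\mathcal Y)$ is supported in a ball of radius $O(\|\mathcal Y\|)$ in $\mathfrak a_M^P$, and
$$\int_{\mathfrak a_M^P}e^{\langle\Lambda,H\rangle}\Gamma_M^P(H,\mathcal Y)\,dH=\sum_{S\in\mathcal P^P(M)}e^{\langle\Lambda,Y_S^P\rangle}\epsilon_S^P(\Lambda).$$
The *positive* families form an open cone containing $[T]$ for regular dominant $T$. For these, $\Gamma_M^P$ is the characteristic function of the polytope with vertices $Y_S^P$. This polytope is defined by the inequalities $\varpi_R(H-Y_R)\le0$, where $R\in\mathcal F^P(M)$ is maximal proper in $P$ and $\hat\Delta_R^P=\{\varpi_R\}$.

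**(C3)** For a $(G,M)$-family, $\sum_{S\in\mathcal P^P(M)}c_S\epsilon_S^P$ extends smoothly to $i\mathfrak a_M^*$.

**(C4)** One has $\hat\tau_R(H-X)=\sum_{P\supset R}(-1)^{a_P}\hat\tau_R^P(H)\Gamma'_P(H,X)$. Here $\Gamma'_P(\cdot,X)$ is a bounded, compactly supported function on $\mathfrak a_P$ whose integral is a polynomial in $X$.

**Lemma 1.1.** *We have $\sum_{R\in\mathcal F^P(M)}\Gamma_M^R(H,\mathcal Y)\,\tau_R^P(H-Y_R)=1$.*

*Proof.* Expand $\Gamma_M^R$ and apply (C1). ∎

**Lemma 1.2.** *Let $c_R(\mu;\Lambda)$ be a $(G,M)$-family that is smooth and compactly supported in a parameter $\mu$, and fix $r>0$. There is a Schwartz function $\varphi(\mu,\mathcal Y)$, compactly supported in $\mu$, such that*
$$c_R(\mu;\Lambda)=\int e^{\langle\Lambda,Y_R\rangle}\varphi(\mu,\mathcal Y)\,d\mathcal Y\qquad(\Lambda\in i\mathfrak a_R^*,\ \|\Lambda\|\le r).$$

*Proof.* The numbers $\varpi_Q(Y_Q)$, for $Q\in\mathcal F(M)$ maximal proper, are coordinates on the space of orthogonal families. The pairing $\langle\Lambda,Y_R\rangle$ embeds $i\mathfrak a_R^*$ in the imaginary dual, as the coordinate subspace indexed by the $Q\supset R$. Let $p_R$ be the coordinate projection onto it, and put
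$$C(z)=\sum_{R\in\mathcal F(M)}\ \sum_{R'\supset R}(-1)^{a_R-a_{R'}}c_{R'}(\mu;p_{R'}z).$$
The inner sum vanishes if $z_Q=0$ for some $Q\supset R$. So on $i\mathfrak a_S^*$ only the $R\supset S$ contribute, and they add up to $c_S$ by Möbius inversion. Multiply $C$ by a cutoff equal to $1$ on a large ball and take the Fourier transform. ∎

Throughout, $U=sU_0$, where $U_0$ is a fixed regular dominant point and $s\to\infty$.

**Lemma 1.3.** *Let $R\subset P$ be standard. There is $\varepsilon>0$ with the following property. Suppose that $H^P$ lies within $\varepsilon s$ of the closed positive chamber of $\mathfrak a_R^P$, and that $\varpi(H-U)\le\varepsilon s$ for all $\varpi\in\hat\Delta_R^P$. Then*
$$\langle w\varpi,H\rangle\le\varpi(U)-\varepsilon s$$
*for all $w\in W^P$ and $\varpi\in\hat\Delta_0^P$ such that $w\varpi\notin\hat\Delta_R^P$.*

*Proof.* Take $P=G$ and $s=1$. For $\varepsilon\le1$ the hypotheses confine $H$ to a compact set. It therefore suffices to prove strict inequality under the hypotheses with $\varepsilon=0$.

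In that case $(U-H)^R=U^R$ is a strictly positive combination of $\Delta_0^R$, and $(U-H)_R$ is a nonnegative combination of $\Delta_0$. Thus $U-H=\sum x_\alpha\alpha$ with all $x_\alpha\ge0$, and $x_\alpha>0$ for $\alpha\in\Delta_0^R$. By (1.2),
$$\langle w\varpi_\alpha,H\rangle\le\varpi_\alpha(H)=\varpi_\alpha(U)-x_\alpha\le\varpi_\alpha(U).$$
Suppose equality holds throughout. Then $x_\alpha=0$, so $\varpi_\alpha\in\hat\Delta_R$. Since the simple roots are pairwise obtuse, $\alpha(H)\ge\alpha(U)>0$. By (1.2), $\varpi_\alpha-w\varpi_\alpha$ involves $\alpha$ unless it is zero, and equality now forces it to be zero. Hence $w\varpi_\alpha\in\hat\Delta_R$. ∎

## 2. Reduction theory

Parabolic subgroups are standard in this chapter. Put $\mathbf X_P=P(F)N_P(\mathbb A)\backslash\mathbf G$. Let $\mathbf H_P:\mathbf G\to\mathfrak a_P$ be the Iwasawa projection and $\rho_0$ the half-sum of the positive roots. When $x$ is understood, $H$ denotes $\mathbf H_0(x)$.

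Call $x$ *$P$-reduced* if $\alpha(H)\ge-c_0$ for all $\alpha\in\Delta_0^P$. We fix $c_0$ so large that every $P(F)$-orbit contains such a point. Integrals over $P(F)\backslash\mathbf G$ are then majorized by integrals over the corresponding $H$, with measure $e^{-2\rho_0(H)}dH$.

Let $F^P(\cdot,U)$ be the characteristic function of the set of $x$ such that $\varpi(\mathbf H_0(\gamma x)-U)\le0$ for all $\gamma\in P(F)$ and $\varpi\in\hat\Delta_0^P$. If $x$ is $Q$-reduced and $F^Q(x,U)=1$, then
$$\|H^Q\|\ll1+\|U\|,\qquad \alpha(H-U)\ge\alpha((H-U)_Q)\quad(\alpha\in\Delta_0\smallsetminus\Delta_0^Q).\tag{2.1}$$
If moreover $\tau_Q^R(H-U)=1$, it follows that $x$ is $R$-reduced.

Let $\mathbf D=-\sum X_j^2$ be the usual left-invariant elliptic Laplacian on the archimedean component of $\mathbf G$. It commutes with $\mathbf K$ and is nonnegative and self-adjoint in every unitary representation. Below, $Z$ and $Z_i$ denote elements of the enveloping algebra, and functions have a fixed level.

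**(R1)** [A2, §5] If $\gamma\in P_0(F)wP_0(F)$ with $w\in W^P$, and $\lambda$ is $P$-dominant, then
$$\langle\lambda,\mathbf H_0(\gamma x)\rangle\le\langle\lambda,wH\rangle+O(\|\lambda\|).$$
For fixed $x$ and $X$, only finitely many $\xi\in R(F)\backslash P(F)$ satisfy $\hat\tau_R^P(\mathbf H_0(\xi x)-X)=1$.

The last assertion also holds for $\hat\tau_{\tilde R}^{\tilde P}$. Indeed, each $\varpi(\mathbf H_0(\xi x))$ is bounded above, so a lower bound for an orbit average bounds every term below.

**(R2)** ([A2, Lemma 6.4]; see [FL2, §2.1].) For sufficiently regular $U$,
$$\sum_{Q\subset P}\ \sum_{\xi\in Q(F)\backslash P(F)}F^Q(\xi x,U)\,\tau_Q^P(\mathbf H_0(\xi x)-U)=1.$$

**(R3)** For every $Z$ there is $k$ such that
$$|Z\phi(x)|\ll e^{\rho_0(H)}\|(1+\mathbf D)^k\phi\|_{L^2(\mathbf X_P)}\qquad(x\ P\text{-reduced}).$$
This is the Sobolev inequality of [Be, §3.4], combined with the fact that a fixed large ball around $x$ has volume $\gg e^{-2\rho_0(H)}$ in $\mathbf X_P$.

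**(R4)** ([A3, proof of Lemma 1.4], [MW, I.2.10].) Let $Q\subsetneq P$, let $\phi$ be smooth and left invariant under $N_Q(F)N_P(\mathbb A)$, and let $\phi_Q$ be its constant term. For each $N$ there are finitely many $Z_i$ such that, for $P$-reduced $x$,
$$|\phi(x)-\phi_Q(x)|\le e^{-N\min\{\alpha(H)\,:\,\alpha\in\Delta_0^P\smallsetminus\Delta_0^Q\}}\sum_i\sup_{n\in N_Q(\mathbb A)}|Z_i\phi(nx)|.$$

---

# Part II. Eisenstein series and kernels

## 3. Truncated inner products

Let $\rho_{S,\mu}$ be the representation induced from the discrete spectrum of $M_S$. It acts on a Hilbert space $\mathcal A(S)=\hat\bigoplus_\sigma\mathcal A(S,\sigma)$. For a cuspidal datum $\chi$ of $G$, let $\Pi_\chi$ be the corresponding orthogonal projection on $L^2(\mathbf X_P)$ or on $\mathcal A(S)$. An exponent $\mathfrak F$ indicates restriction to a fixed finite set of $\mathbf K$-types.

If $\lambda_\sigma$ is the Casimir eigenvalue of $\sigma$, then $\rho_{S,\mu}(\mathbf D)$ acts on each $\mathbf K$-type of $\mathcal A(S,\sigma)^{\mathfrak F}$ by a scalar
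$$\|\mu\|^2+c,\qquad 0\le c=-\lambda_\sigma+O(1)\qquad(\mu\in i\mathfrak a_S^*).\tag{3.1}$$

**(S1)** (Langlands; see [MW].) The spaces $\Pi_\chi\mathcal A(S)^{\mathfrak F}$ are finite-dimensional. For imaginary $\mu$, the intertwining operators $M_{S'|S}(w,\mu)$ are regular and unitary, and satisfy the functional equations. The Eisenstein series $E^P(x,\Phi,\mu)$ are regular there and of uniform moderate growth, locally uniformly in $\mu$. They decompose $L^2(\mathbf X_P)$ with Plancherel measure $\sum_{S\subset P}n^P(S)^{-1}d\mu$, where $S$ is standard and $n^P(S)=|\mathcal P^P(M_S)|$.

**(S2)** [A5, Corollary 9.2] Let $\Phi\in\mathcal A(S_2)$ and $\Psi\in\mathcal A(S)$ be automorphic forms, with $S_2,S$ standard. The inner product of $\Lambda^UE(\Phi,\lambda)$ and $\Lambda^UE(\Psi,\mu)$, where $\Lambda^U$ is Arthur's truncation operator, equals
$$\sum_{S'\text{ standard}}\ \sum_{w_2,w}e^{\langle w_2\lambda-w\mu,U\rangle}\epsilon_{S'}(w_2\lambda-w\mu)\big\langle M_{S'|S_2}(w_2,\lambda)\Phi,\,M_{S'|S}(w,\mu)\Psi\big\rangle+o(1).$$
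Here $w_2\in W(\mathfrak a_{S_2},\mathfrak a_{S'})$ and $w\in W(\mathfrak a_S,\mathfrak a_{S'})$. The error is uniform for $\lambda,\mu$ in compact sets of imaginary parameters.

We abbreviate $M_{S'|S}(1,\mu)$ to $M_{S'|S}(\mu)$. If $S,S'\in\mathcal P(M)$ are adjacent along a root $\beta$, this operator depends only on $z=\langle\mu,\beta^\vee\rangle$. Let $m_\beta(\sigma,z)$ be the largest norm of its $z$-derivative on $\mathcal A(S,\sigma)^{\mathfrak F}$, taken over all such pairs.

**(S3)** ([Mü], [FLM, §5].) For some $N$,
$$\sum_\sigma\frac{\dim\mathcal A(S,\sigma)^{\mathfrak F}}{(1+|\lambda_\sigma|)^N}<\infty,\qquad\int_{i\mathbb R}\frac{m_\beta(\sigma,z)}{(1+|z|)^{N}}\,|dz|\ll(1+|\lambda_\sigma|)^N.$$

**Lemma 3.1.** *Let $Q\subset P\cap P'$ be standard, $\phi\in C_c^\infty(\mathbf X_P)$ and $\phi'\in C_c^\infty(\mathbf X_{P'})$. If $\phi_Q=\phi'_Q$ on $\mathbf H_Q^{-1}(\Omega)$ for an open set $\Omega\subset\mathfrak a_Q$, then $(\Pi_\chi\phi)_Q=(\Pi_\chi\phi')_Q$ there.*

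*Proof.* The difference of these constant terms has moderate growth, by (R3). By [MW, I.3.4], it suffices to show that for each standard $S\subset Q$ its constant term along $S$ is orthogonal to all functions $\beta(\mathbf H_S)\Phi$. Here $\Phi$ is a cusp form with a single cuspidal datum, and $\beta\in C_c^\infty(\mathfrak a_S)$ is supported over $\Omega$.

The pairing of $(\Pi_\chi\phi)_S$ with such a function is the inner product of $\Pi_\chi\phi$ with a pseudo-Eisenstein series. It therefore equals the pairing of $\phi_S$ if $\Phi$ belongs to $\chi$, and it vanishes otherwise. The same holds for $\phi'$. ∎

For $S,S_1\in\mathcal P(M)$, choose $w\in W$ such that $S'=wS_1$ is standard, and put
$$\mathcal N_{S_1}(S,\mu;\Lambda)=M_{S'|S}(w,\mu)^{-1}M_{S'|S}(w,\mu+\Lambda).$$
Let $T_0$ be Arthur's point, defined by $\mathbf H_0(w^{-1})=T_0-w^{-1}T_0$ [A4, §1]. The operator $M_{S'|S_1}(w,\lambda)$ is a fixed translation multiplied by $e^{\langle\lambda,T_0-w^{-1}T_0\rangle}$. Hence
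$$\mathcal N_{S_1}(S,\mu;\Lambda)=e^{\langle\Lambda,T_0-T_0[S_1]\rangle}M_{S_1|S}(\mu)^{-1}M_{S_1|S}(\mu+\Lambda).\tag{3.2}$$
These functions of $\Lambda$ define a $(G,M)$-family $(\mathcal N_R)$.

A *weight* on $\mathfrak a_P$ is a bounded measurable function $g$ of compact support. We put $\hat g(\Lambda)=\int_{\mathfrak a_P}g(X)e^{\langle\Lambda,X\rangle}dX$.

**Proposition 3.2.** *Let $S,S_2\subset P$ be standard and let $g$ be a weight on $\mathfrak a_P$. Locally uniformly in imaginary $\lambda,\mu$,*
$$\int_{\mathbf X_P}g(H_P)F^P(x,U)E^P(x,\Phi,\lambda)\overline{E^P(x,\Psi,\mu)}\,dx$$
$$=\sum_{u\in W^P(\mathfrak a_{S_2},\mathfrak a_S)}\hat g(\Lambda)\sum_{S_1\in\mathcal P^P(M_S)}\epsilon_{S_1}^P(\Lambda)e^{\langle\Lambda,U[S_1]^P\rangle}\big\langle\mathcal N_{S_1}(S,\mu;\Lambda)M_{S|S_2}(u,\lambda)\Phi,\Psi\big\rangle+o(1),$$
*where $\Lambda=u\lambda-\mu$.*

*Proof.* The Iwasawa decomposition produces the factor $\hat g(\Lambda)$ and reduces us to $M_P$, so take $P=G$. The right side is then that of (S2), with $w_2=wu$ and $S_1=w^{-1}S'$. As $\Lambda^U$ is a self-adjoint idempotent [A3, §1], it remains to show that
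$$\int\big(\Lambda^U\phi-F^G(\cdot,U)\phi\big)\bar\psi\longrightarrow0$$
for $\phi,\psi$ of uniform moderate growth.

By (R2), the function in parentheses is the sum, over $Q\ne G$ and over $Q(F)\backslash G(F)$, of the translates of
$$F^Q(x,U)\sum_{R\supset Q}(-1)^{a_R}\tau_Q^R(X)\hat\tau_R(X)\phi_R(x),\qquad X=(H-U)_Q.$$
Take $x$ to be $Q$-reduced and suppose some $R$ contributes. Then for each $\alpha\notin\Delta_0^Q$, at least one of $\alpha(X)$ and $\varpi_\alpha(X)$ is positive. In particular $X\neq0$. By (1.1), there is an $\alpha$ for which both are positive and $\alpha(X)\gg\|X\|$. By (2.1), $\alpha(H)\gg s+\|H\|$.

Adding or removing $\alpha$ pairs off the contributing $R$ with opposite signs. By (R4), each pair is $O(e^{-N(s+\|H\|)})$ for every $N$. Unfolding the integral finishes the proof. ∎

## 4. The kernel under the wave flow

Let $f\in C_c^\infty(\tilde G(\mathbb A))$ be $\mathbf K$-finite on both sides, and put $h(y)=\int_{\mathfrak A_G}f(z\delta_0y)\,dz$ for $y\in\mathbf G$. The operator
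$$\tilde\rho(h)\phi(x)=\int_{\mathbf G}h(y)\,(\omega\phi)(\theta^{-1}(x)y)\,dy$$
on $L^2(\mathbf X_P)$ has the kernel
$$K_{\tilde P}(h;x,y)=\omega(y)\int_{N_P(F)\backslash N_P(\mathbb A)}\sum_{\gamma\in P(F)}h(\theta^{-1}(x)^{-1}\gamma ny)\,dn.\tag{4.1}$$

Let $K_{\tilde P,\chi}$ be the kernel of $\tilde\rho(h)\Pi_\chi$. Its conjugate, as a function of $y$, is $\Pi_\chi\overline{K_{\tilde P}(h;x,\cdot)}$.

Let $\mathfrak o$ be a class of elements of $\tilde G(F)$ with conjugate quasi-semisimple parts, and define $K_{\tilde P,\mathfrak o}$ by restricting (4.1) to $\delta_0\gamma\in\mathfrak o$. We use only that $\mathfrak o$ is stable under conjugation and that $\mathfrak o\cap\tilde P(F)$ is stable under $N_P(F)$. The latter is the usual consequence of the Jordan decomposition, as in [A2, §2].

Put $h_t=\cos(t\sqrt{\mathbf D})h$. By finite propagation speed, $h_t$ is smooth and supported within distance $|t|$ of the support of $h$. Therefore
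$$\mathbf H_0(yb)=\mathbf H_0(y)+O(1+|t|)\qquad(y\in\mathbf G,\ b\in\operatorname{supp}h_t).\tag{4.2}$$
Moreover $\tilde\rho(h_t)=\tilde\rho(h)\cos(t\sqrt{\mathbf D})$. Indeed, on each bounded spectral subspace of $\mathbf D$, both sides solve the same ordinary differential equation with the same initial data.

The index $\bullet$ runs either over all $\chi$, with $t$ arbitrary, or over all $\mathfrak o$, with $t=0$. **All constants in Chapters 4 and 5 are independent of $t$.**

**Lemma 4.1.** *Let $(z_\bullet)$ be finitely supported, with $|z_\bullet|\le1$. For $P$-reduced $x$ and $y$, uniformly in $(z_\bullet)$,*
$$\Big|Z_y\sum_\bullet z_\bullet K_{\tilde P,\bullet}(h_t;x,y)\Big|\ll_Z e^{\rho_0(\mathbf H_0(x)+\mathbf H_0(y))}.$$

*Proof.* The vector $\phi_x=\overline{K_{\tilde P}(h_t;x,\cdot)}$ represents the functional $\psi\mapsto(\tilde\rho(h)\cos(t\sqrt{\mathbf D})\psi)(x)$. The operators $(1+\mathbf D)^j\tilde\rho(h)(1+\mathbf D)^k$ are bounded, and the cosine has norm at most $1$. So (R3) gives
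$$\|(1+\mathbf D)^k\phi_x\|\ll e^{\rho_0(\mathbf H_0(x))}.$$
The operator $\sum\bar z_\chi\Pi_\chi$ is a contraction commuting with $\mathbf D$. A second application of (R3) proves the assertion for $\chi$.

The same argument bounds $K_{\tilde P}$ for any test function. For $\mathfrak o$, majorize the derivatives of $h$ by a nonnegative test function and take $\omega=1$. ∎

For a given $x$, put $\Sigma_Q=\{y:\|\mathbf H_Q(y)-H_Q\|<1\}$.

**Lemma 4.2.** *For each $\eta>0$ there are $\eta',C>0$ such that the following holds for $R$-reduced $x$ with $\|H\|\ge C(1+|t|)$.*

*(i) Suppose $\|(1-\theta)H\|\ge\eta\|H\|$. Then there is a standard $Q\subset R$, with $\alpha(H)\ge\eta'\|H\|$ on $\Delta_0^R\smallsetminus\Delta_0^Q$, such that every term of $K_{\tilde R}(h_t;x,y)$ vanishes for $y\in\Sigma_Q$.*

*(ii) Suppose $\alpha(H)\ge\eta\|H\|$ for all $\alpha$ in a $\theta$-orbit $O\subset\Delta_0^R$. Define $R'$ by $\Delta_0^{R'}=\Delta_0^R\smallsetminus O$. Then the terms of $K_{\tilde R}(h_t;x,y)$ with $\gamma\notin R'(F)$ vanish for $y\in\Sigma_{R'}$.*

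*Proof.* Consider a nonzero term with $y\in\Sigma_Q$. Then $ny\in\gamma^{-1}\theta^{-1}(x)\operatorname{supp}h_t$. Let $w\in W^R$ index the Bruhat cell of $\gamma^{-1}$. We have $\mathbf H_0(\theta^{-1}x)=\theta^{-1}H+O(1)$. So (4.2) and (R1) give, for every $R$-dominant $\lambda\in\mathfrak a_Q$,
$$\langle\lambda,H\rangle\le\langle\lambda,w\theta^{-1}H\rangle+O\big((1+|t|)\|\lambda\|\big).\tag{4.3}$$

(i) Put $\Delta_0^Q=\{\alpha\in\Delta_0^R:\alpha(H)\le\eta'\|H\|\}$. Define $\lambda\in\mathfrak a_Q$ by $\lambda_R=H_R$ and $\alpha(\lambda)=\alpha(H)$ on $\Delta_0^R\smallsetminus\Delta_0^Q$. Then $\|\lambda-H\|\ll1+\eta'\|H\|$. Since $\theta^{-1}H$ is $R$-dominant up to a bounded error, (1.2) allows us to drop $w$ in (4.3). We obtain
$$\tfrac12\eta^2\|H\|^2\le\langle H,H-\theta^{-1}H\rangle\ll(\eta'\|H\|+1+|t|)\|H\|.$$
This is impossible when $\eta'$ is small and $C$ is large.

(ii) Take $Q=R'$ and $\lambda=\sum_{\alpha\in O}\varpi_\alpha$, the weights being those of $R$. This vector is fixed by $\theta$, and its stabilizer in $W^R$ is $W^{R'}$. If $\gamma\notin R'(F)$, then by (1.2) the nonnegative combination $\lambda-w^{-1}\lambda$ involves a root of $O$. Hence
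$$\langle\lambda,w\theta^{-1}H\rangle\le\langle\lambda,H\rangle-c\eta\|H\|+O(1)$$
for some $c>0$. This contradicts (4.3) when $C$ is large. ∎

**Corollary 4.3.** *For every $N$, the quantities*
$$\sum_\bullet|K_{\tilde R,\bullet}(h_t;x,x)|\ \text{ in case (i)},\qquad\sum_\bullet|(K_{\tilde R,\bullet}-K_{\tilde R',\bullet})(h_t;x,x)|\ \text{ in case (ii)}$$
*are $O(e^{2\rho_0(H)-N\|H\|})$.*

*Proof.* Consider $y\mapsto K_{\tilde R,\bullet}(h_t;x,y)$. In case (i), its constant term along $Q$ vanishes on $\Sigma_Q$. In case (ii), its constant term along $R'$ equals $K_{\tilde R',\bullet}(h_t;x,y)$ on $\Sigma_{R'}$.

For $\mathfrak o$ and for the whole kernel, this is immediate from Lemma 4.2, which also shows that $K_{\tilde R,\mathfrak o}$ has the required left invariance on these sets. For $\chi$, it then follows from Lemma 3.1.

Apply (R4) and Lemma 4.1 to $\sum z_\bullet K_{\tilde R,\bullet}$ at $y=x$. Then choose the $z_\bullet$ to produce absolute values. ∎

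---

# Part III. The coarse expansions

## 5. One estimate and its consequences

For $T\in\mathfrak a_0$, put
$$k^T_{\tilde P,\bullet}(x)=\sum_{\tilde R\subset\tilde P}(-1)^{a_{\tilde R}-a_{\tilde P}}\sum_{\xi\in R(F)\backslash P(F)}\hat\tau_{\tilde R}^{\tilde P}(\mathbf H_0(\xi x)-T)\,K_{\tilde R,\bullet}(\xi x,\xi x).$$
For $\tilde P=\tilde G$ these are the modified kernels of [LW, §11.1].

Fix a sufficiently regular $T_1$. By (R2), $k^T_{\tilde P,\bullet}(x)=\sum_{Q\subset P}\sum_{\xi\in Q(F)\backslash P(F)}\kappa^{\tilde P}_{Q,\bullet}(\xi x)$, where $Q$ is standard and
$$\kappa^{\tilde P}_{Q,\bullet}(x)=F^Q(x,T_1)\sum_{\tilde R:\ Q\subset R\subset P}(-1)^{a_{\tilde R}-a_{\tilde P}}\tau_Q^R(H-T_1)\,\hat\tau_{\tilde R}^{\tilde P}(H-T)\,K_{\tilde R,\bullet}(x,x).$$
Left translation by $e^X$, with $X\in\mathfrak a_{\tilde P}$, multiplies $\kappa^{\tilde P}_{Q,\bullet}$ and $k^T_{\tilde P,\bullet}$ by $e^{2\rho_0(X)}$. This holds because $e^X$ centralizes $M_P\delta_0$, lies in the kernel of $\omega$, and commutes with $\Pi_\chi$.

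**Proposition 5.1.** *For every $N$ and all $Q$-reduced $x$,*
$$\sum_\bullet|\kappa^{\tilde P}_{Q,\bullet}(h_t;x)|\ll e^{2\rho_0(H)}\left(\frac{1+|t|}{1+\|H^{\tilde P}\|}\right)^N.$$

*Proof.* By translation we may assume $H_{\tilde P}=0$. We may also assume that $F^Q(x,T_1)=1$ and that some $R$ contributes. By (2.1), $H^Q$ is bounded and $x$ is $R$-reduced for each contributing $R$. Lemma 4.1 gives the bound $e^{2\rho_0(H)}$, which suffices when $\|H\|\le C(1+|t|)$. Suppose from now on that $\|H\|$ is larger.

For a $\theta$-orbit $O\subset\Delta_0^P$, consider two conditions:

- (a) $\alpha((H-T_1)_Q)>0$ for all $\alpha\in O\smallsetminus\Delta_0^Q$;
- (b) $O\cap\Delta_0^Q=\emptyset$ and $\sum_{\alpha\in O}\varpi_\alpha(H-T)>0$.

A subgroup $R$ contributes exactly when the orbits inside $\Delta_0^R$ satisfy (a) and the others satisfy (b). So every orbit satisfies at least one condition. Call $O$ *free* if it satisfies both. Put
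$$E=1+\|(1-\theta)H\|+\sum_{O\text{ free}}\big|\min_{\alpha\in O}\alpha(H)\big|.$$
We claim that $\|H\|\ll E$.

The projection $\bar H$ of $H$ onto $\mathfrak a_0^\theta$ lies in $\mathfrak a_0^P$ and equals $H+O(E)$. Let $\alpha\in O$. If $O$ is free or meets $\Delta_0^Q$, then $\alpha(\bar H)=O(E)$. Otherwise exactly one of (a) and (b) holds. Then one of the numbers $\alpha(\bar H),\varpi_\alpha(\bar H)$ is at least $-O(E)$, and the other is at most $O(E)$. In every case
$$\alpha(\bar H)\varpi_\alpha(\bar H)\le O(E\|\bar H\|).$$
The claim follows from (1.1).

Consequently, for a fixed $\eta>0$, there are two possibilities. Either $\|(1-\theta)H\|\ge\eta\|H\|$, and Corollary 4.3 bounds every contributing term. Or $\alpha(H)\ge\eta\|H\|$ on some free orbit $O$. In the latter case, adding or removing $O$ pairs off the contributing $R$ with opposite signs, and Corollary 4.3 bounds every pair. ∎

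**Theorem 5.2.** *For every $T$, the sum $\sum_\bullet\int_{\mathbf X_G}|k^T_{\tilde G,\bullet}|$ is finite. The integrals $J^T_\bullet(f,\omega)=\int_{\mathbf X_G}k^T_{\tilde G,\bullet}$ are polynomials in $T$, and*
$$\sum_{\mathfrak o}J^T_{\mathfrak o}(f,\omega)=\sum_\chi J^T_\chi(f,\omega).$$
*Only finitely many $\mathfrak o$ contribute. At $T=T_0$ the terms do not depend on $P_0$.*

*Proof.* Convergence follows from Proposition 5.1. Both families of kernels sum pointwise to $K_{\tilde P}$, by (R3) in the case of $\chi$. So both sides equal $\int k^T_{\tilde G}$.

By (C4),
$$k^{T+X}_{\tilde G,\bullet}(x)=\sum_{\tilde P}\sum_{\xi\in P(F)\backslash G(F)}\Gamma'_{\tilde P}(\mathbf H_0(\xi x)-T,X)\,k^T_{\tilde P,\bullet}(\xi x).$$
By Proposition 5.1 and the translation rule, the integral of the term indexed by $\tilde P$ is a constant times $\int\Gamma'_{\tilde P}(H,X)\,dH$. This is a polynomial in $X$.

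Suppose $\mathfrak o$ contributes. Choose $\tilde P$ minimal such that (4.1) has a nonzero term with $y=x$ and $\delta_0\gamma\in\mathfrak o$. We may take $x$ to be $P$-reduced, with $H_{\tilde P}=0$. If $\|H\|$ were large, one of the two hypotheses of Lemma 4.2 would hold with a fixed small $\eta$. The first contradicts nonvanishing, and the second contradicts minimality. So $x$ may be taken in a fixed compact set, and $\gamma$ lies in a fixed finite set of cosets of $N_P(F)$.

The last assertion follows by conjugating the definition of $k^{T_0}_{\tilde G,\bullet}$ by $w\in W$ and using $\mathbf H_0(wx)-T_0=w(\mathbf H_{w^{-1}P_0}(x)-T_0)$. ∎

Let $B\in C_c^\infty(\mathbb R)$ be even and equal to $1$ near $0$. Write $B(\lambda)=\int b(t)\cos(t\lambda)\,dt$, with $b$ a Schwartz function. The operator $\tilde\rho(h)B(\sqrt{\mathbf D})\Pi_\chi$ has the continuous kernel
$$K^B_{\tilde P,\chi}=\int b(t)\,K_{\tilde P,\chi}(h_t)\,dt.$$
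Form $\kappa^B$, $k^{T,B}$ and $J^{T,B}_\chi$ from these kernels, and put $B_\varepsilon(\lambda)=B(\varepsilon\lambda)$.

**Corollary 5.3.** *For $Q$-reduced $x$ and every $N$,*
$$|\kappa^{\tilde P,B}_{Q,\chi}(x)|\ll e^{2\rho_0(H)}(1+\|H^{\tilde P}\|)^{-N}.$$
*Moreover $J^{T,B_\varepsilon}_\chi\to J^T_\chi(f,\omega)$ as $\varepsilon\to0$.*

*Proof.* Integrate Proposition 5.1 against $b$. For $B_\varepsilon$ one replaces $h_t$ by $h_{\varepsilon t}$. The bound is then uniform for $\varepsilon\le1$, the kernels converge pointwise, and dominated convergence applies. ∎

---

# Part IV. The spectral terms made explicit

## 6. Two recursions

In this chapter $T$, $\chi$ and $B$ are fixed. All kernels are formed from $K^B_{\tilde P,\chi}$, and we drop the indices $B$ and $\chi$. For a weight $g$ on $\mathfrak a_P$, put
$$I^U_{\tilde P}(g)=\int_{\mathbf X_P}g(H_P)F^P(x,U)K_{\tilde P}(x,x)\,dx,\qquad J_{\tilde P}(g)=\int_{\mathbf X_P}g(H_P)\,k^T_{\tilde P}(x)\,dx.$$
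The first integral is over a compact set, and the second converges by Corollary 5.3.

For $R\subset P$ stable under an element of $W^P\theta$, define a function on $\mathfrak a_R$ by
$$g_R(X)=g(X_P)\,\tau_{\tilde R}^{\tilde P}(X-T[R])\,\phi_R^P(X-U[R]).$$
Thus $g_P=g$, and $g_{wR}(wX)=g_R(X)$ for $w\in W^P$.

The function $g_R$ is a weight supported in a ball of radius $O(s)$. Indeed, on its support each $\varpi(X)$, for $\varpi\in\hat\Delta_R^P$, is at most $O(s)$, while their orbit averages are bounded below by (C1).

### The geometric recursion

**Proposition 6.1.** *We have $I^U_{\tilde P}(g)=\sum_{\tilde R\subset\tilde P}J_{\tilde R}(g_R)+o(1)$.*

*Proof.* By (C1),
$$K_{\tilde P}(x,x)=\sum_{\tilde R\subset\tilde P}\ \sum_{\xi\in R(F)\backslash P(F)}\tau_{\tilde R}^{\tilde P}(\mathbf H_0(\xi x)-T)\,k^T_{\tilde R}(\xi x).$$
Unfolding gives
$$I^U_{\tilde P}(g)=\sum_{\tilde R\subset\tilde P}\ \sum_{Q\subset R}\int_{Q(F)\backslash\mathbf G}g(H_P)\,F^P(x,U)\,\tau_{\tilde R}^{\tilde P}(H-T)\,\kappa_Q^{\tilde R}(x)\,dx.$$
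We must show that $F^P(x,U)$ can be replaced by $\phi_R^P(H-U)$. Clearly $F^P(x,U)\le\phi_R^P(H-U)$.

Let $s$ be large, and suppose that $\tau_{\tilde R}^{\tilde P}(H-T)=\phi_R^P(H-U)=1$ and $\|H^{\tilde R}\|\le\varepsilon s/2$. Then Lemma 1.3 applies to $H$. Let $\varpi\in\hat\Delta_0^P$, and let $\gamma\in P(F)$ lie in the Bruhat cell of $w^{-1}$.

- If $w\varpi\notin\hat\Delta_R^P$, then (R1) and Lemma 1.3 give $\varpi(\mathbf H_0(\gamma x))\le\varpi(U)$.
- If $w\varpi\in\hat\Delta_R^P$, then $w\varpi=\varpi$. So $\gamma$ lies in the maximal parabolic subgroup of $P$ defined by $\varpi$, and $\varpi(\mathbf H_0(\gamma x))=\varpi(H)\le\varpi(U)$.

Hence $F^P(x,U)=1$.

The two integrands therefore differ only where $\|H_{\tilde R}\|\ll s$ and $\|H^{\tilde R}\|>\varepsilon s/2$. By Corollary 5.3, this region contributes $O(s^{-N})$ for every $N$. ∎

### The spectral terms

Let $S\in\mathcal P(M)$, and let $\tilde u=u\theta\in W^{\tilde G}(M)$ be represented by $\delta\in\tilde G(F)$. The formula
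$$\phi\longmapsto\Big(x\mapsto\int_{\tilde G(\mathbb A)} f(y)\,(\omega\phi)(\delta^{-1}xy)\,dy\Big)$$
maps the space of $\rho_{S,\mu}$ to that of $\rho_{\tilde uS,\tilde u\mu}$. Denote this operator by $\rho_{S,\mu}(\tilde u,f,\omega)$, and use the same notation with $\theta$ in place of $\tilde u$. Put
$$A_S(\tilde u,\mu)=M_{S|\tilde uS}(\tilde u\mu)\,\rho_{S,\mu}(\tilde u,f,\omega)=M_{S|\theta S}(u,\theta\mu)\,\rho_{S,\mu}(\theta,f,\omega),$$
$$A^B_S(\tilde u,\mu)=A_S(\tilde u,\mu)\,B\big(\sqrt{\rho_{S,\mu}(\mathbf D)}\big)\,\Pi_\chi.$$
Choose $\mathfrak F$ so that $A_S$ has image in $\mathcal A(S)^{\mathfrak F}$ and vanishes on its orthogonal complement. By (S1) and (3.1), $A_S^B$ has finite rank and is smooth and compactly supported in $\mu$.

For $R\in\mathcal F(\tilde L)$ and $\Lambda\in i\mathfrak a_R^*$, use (C3) to define
$$\mathcal N_{\tilde L}^{\tilde R}(S,\mu;\Lambda)=\lim_{\zeta\to0}\sum_{R_1\in\mathcal P(\tilde L),\,R_1\subset R}\epsilon_{\tilde R_1}^{\tilde R}(\zeta)\,e^{\langle\zeta,T[R_1]\rangle}\,\mathcal N_{R_1}(S,\mu;\Lambda+\zeta),$$
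where $\zeta\in i(\mathfrak a_{\tilde L}^{\tilde R})^*$. There is an orthogonal decomposition
$$\mathfrak a_M=\mathfrak a_R\oplus\mathfrak a_{\tilde L}^{\tilde R}\oplus\mathfrak b,\qquad\mathfrak b=(\tilde u-1)\mathfrak a_M^R.$$
For a weight $g$ on $\mathfrak a_R$, put
$$\Theta(M,\tilde u,R,g)=\frac1{|\det(\tilde u-1\,|\,\mathfrak b)|}\int_{i(\mathfrak a_R\oplus\mathfrak a_{\tilde L}^{\tilde R})^*}\hat g(\Lambda)\operatorname{tr}\big(\mathcal N_{\tilde L}^{\tilde R}(S,\mu;\Lambda)A_S^B(\tilde u,\mu)\big)\,d\mu,$$
where $\Lambda=(\tilde u-1)\mu\in i\mathfrak a_R^*$.

**Lemma 6.2.** *The trace in this integral does not depend on $S\in\mathcal P(M)$. It is unchanged when $M,\tilde u,R,\mu$ are all conjugated by some $v\in W$.*

*Proof.* Let $S^*\in\mathcal P(vM)$ and put $V(\lambda)=M_{S^*|S}(v,\lambda)$. The functional equations give
$$\mathcal N_{vR_1}(S^*,v\mu;v\Lambda)=V(\mu)\,\mathcal N_{R_1}(S,\mu;\Lambda)\,V(\mu+\Lambda)^{-1}.$$
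The outer factors do not depend on $R_1$, so the same rule holds for $\mathcal N_{\tilde L}^{\tilde R}$. By transport of structure, the operators $\rho_{S,\mu}(\theta,f,\omega)$ carry $V(\mu)$ to $M_{\theta S^*|\theta S}(\theta(v),\theta\mu)$. Hence
$$A^B_{S^*}(v\tilde uv^{-1},v\mu)=V(\tilde u\mu)\,A^B_S(\tilde u,\mu)\,V(\mu)^{-1}.$$
Since $\mu+\Lambda=\tilde u\mu$, the product of the two operators is conjugated by $V(\mu)$. ∎

For standard $\tilde P$, put
$$\mathcal J_{\tilde P}(g)=\sum_{M\subset M_P}\frac{|W^M|}{|W^P|}\sum_{\tilde u\in W^{\tilde P}(M)}\Theta(M,\tilde u,P,g).$$
The coefficients $|W^M|/|W^P|$ give each $W^P$-class of Levi subgroups the total mass $1/|W^P(M)|$. The coefficients $n^P(S)^{-1}$ in (S1) do the same.

### The spectral recursion

**Proposition 6.3.** *We have $I^U_{\tilde P}(g)=\sum_{\tilde R\subset\tilde P}\mathcal J_{\tilde R}(g_R)+o(1)$.*

*Proof.* By (S1), $K_{\tilde P}(x,y)$ equals
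$$\sum_{S\subset P}\frac1{n^P(S)}\int_{i\mathfrak a_S^*}\sum_\Psi E^P\big(x,\rho_{S,\mu}(\theta,f,\omega)B(\sqrt{\mathbf D})\Psi,\theta\mu\big)\overline{E^P(y,\Psi,\mu)}\,d\mu,$$
where $\Psi$ runs over an orthonormal basis of $\Pi_\chi\mathcal A(S)^{\mathfrak F}$. The sums are finite and the integrand is compactly supported in $\mu$. So Proposition 3.2 gives
$$I^U_{\tilde P}(g)=\sum_{S\subset P}\frac1{n^P(S)}\sum_{\tilde u\in W^{\tilde P}(M_S)}I(S,\tilde u)+o(1).\tag{6.1}$$
Here, with $M=M_S$, $\Lambda=(\tilde u-1)\mu$ and $c_R(\mu;\cdot)=\operatorname{tr}\big(\mathcal N_R(S,\mu;\cdot)A_S^B(\tilde u,\mu)\big)$,
$$I(S,\tilde u)=\int_{i\mathfrak a_M^*}\hat g(\Lambda)\sum_{S_1\in\mathcal P^P(M)}\epsilon_{S_1}^P(\Lambda)\,e^{\langle\Lambda,U[S_1]^P\rangle}c_{S_1}(\mu;\Lambda)\,d\mu.$$

*Passing to polytopes.* Represent $(c_R)$ by a function $\varphi$ as in Lemma 1.2, with $r$ larger than every $\|\Lambda\|$ that occurs. Put
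$$\psi(H,\mathcal Y)=\int_{i\mathfrak a_M^*}e^{\langle(\tilde u-1)\mu,H\rangle}\varphi(\mu,\mathcal Y)\,d\mu\qquad(H\in\mathfrak a_M).$$
This function is invariant under $\mathfrak a_{\tilde L}$ and rapidly decreasing in $(H^{\tilde L},\mathcal Y)$, where $H^{\tilde L}=H-H_{\tilde L}$. By (C2),
$$I(S,\tilde u)=\iint\psi(H,\mathcal Y)\,g(H_P-Y_P)\,\Gamma_M^P(H,\mathcal Y+[U])\,dH\,d\mathcal Y.$$
Insert the folded form of Lemma 1.1:
$$1=\sum_{R\in\mathcal F(\tilde L),\,R\subset P}\Gamma_{\tilde L}^{\tilde R}(H,\mathcal Y+[T])\,\tau_{\tilde R}^{\tilde P}(H-Y_R-T[R]).$$

*Simplifying the polytope.* In the term indexed by $R$, we replace $\Gamma_M^P(H,\mathcal Y+[U])$ by $\phi_R^P(H-Y_R-U[R])$. To justify this, suppose that $\|H^{\tilde L}\|+\|\mathcal Y\|\le\varepsilon's$, with $\varepsilon'$ small and $s$ large. On the support of that term, $H^P$ lies within $O(\varepsilon's)$ of the closed positive chamber of $\mathfrak a_R^P$.

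The family $\mathcal Y+[U]$ is positive. By (C2), $\Gamma_M^P$ is then defined by the inequalities
$$\varpi_Q(H-Y_Q-U[Q])\le0\qquad(Q\text{ maximal proper in }P).$$
Those with $Q\supset R$ define $\phi_R^P(H-Y_R-U[R])$. They imply the others, by Lemma 1.3 applied after conjugating $R$ into standard position.

So the old and new integrands agree almost everywhere in this region. Both are $O(|\psi|)$, and both vanish unless $\|H_{\tilde L}\|\ll s+\|\mathcal Y\|$. The complement of the region therefore contributes $O(s^{-N})$. We obtain
$$I(S,\tilde u)=\sum_R\iint\psi(H,\mathcal Y)\,g_R(H_R-Y_R)\,\Gamma_{\tilde L}^{\tilde R}(H,\mathcal Y+[T])\,dH\,d\mathcal Y+o(1).$$

*Fourier inversion.* Decompose $H$ and $\mu$ along $\mathfrak a_R\oplus\mathfrak a_{\tilde L}^{\tilde R}\oplus\mathfrak b$.

- Only $\psi$ depends on the $\mathfrak b$-component of $H$. Integrating it out sets the $\mathfrak b$-component of $\mu$ to zero and gives the factor $|\det(\tilde u-1|\mathfrak b)|^{-1}$.
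- The integral over $\mathfrak a_R$ gives $\hat g_R(\Lambda)e^{\langle\Lambda,Y_R\rangle}$.
- By (C2), the integral over $\mathfrak a_{\tilde L}^{\tilde R}$ gives $\lim_{\zeta\to0}\sum_{R_1}\epsilon_{\tilde R_1}^{\tilde R}(\zeta)e^{\langle\zeta,Y_{R_1}+T[R_1]\rangle}$. The sum is bounded by a polynomial in $\mathcal Y$, uniformly in $\zeta$.
- The integral against $\varphi(\mu,\mathcal Y)\,d\mathcal Y$ now turns $e^{\langle\Lambda+\zeta,Y_{R_1}\rangle}$ into $c_{R_1}(\mu;\Lambda+\zeta)$.

The term indexed by $R$ is thus $\Theta(M,\tilde u,R,g_R)$.

*Counting.* By Lemma 6.2, the sum of these terms over $\tilde u$ and $R$ depends only on the $W^P$-class of $M$. So (6.1) becomes
$$I^U_{\tilde P}(g)=\sum_{M\subset M_P}\frac{|W^M|}{|W^P|}\sum_{\tilde u\in W^{\tilde P}(M)}\ \sum_{R\in\mathcal F^P(M),\ \tilde uR=R}\Theta(M,\tilde u,R,g_R)+o(1).$$
A standard $R\subset P$ has $|W^P|/|W^R|$ conjugates under $W^P$, and they contribute equally. For standard $R$, the condition $\tilde uR=R$ means that $\theta R=R$ and $\tilde u\in W^{\tilde R}(M)$. The sum is therefore $\sum_{\tilde R\subset\tilde P}\mathcal J_{\tilde R}(g_R)$. ∎

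**Corollary 6.4.** *For every $\tilde P$ and every weight $g$ on $\mathfrak a_P$, we have $J_{\tilde P}(g)=\mathcal J_{\tilde P}(g)$.*

*Proof.* Use induction on $\tilde P$ and subtract the two recursions. The terms with $\tilde R\ne\tilde P$ cancel, which leaves $J_{\tilde P}(g)-\mathcal J_{\tilde P}(g)=o(1)$. The left side does not depend on $U$, so it is zero. ∎

## 7. Removing the cutoff

For $R=G$ and $\nu\in i\mathfrak a_{\tilde L}^*$, formula (3.2) shows that $\mathcal N_{\tilde L}^{\tilde G}(S,\nu;0)$ is the operator
$$\mathcal M_{\tilde L}(S,T,\nu)=\lim_{\zeta\to0}\sum_{R\in\mathcal P(\tilde L)}\epsilon_{\tilde R}(\zeta)\,e^{\langle\zeta,\,T_0+(T-T_0)[R]\rangle}M_{S_R|S}(\nu)^{-1}M_{S_R|S}(\nu+\zeta).\tag{7.1}$$
Here $S_R$ is any member of $\mathcal P(M)$ contained in $R$. At $T=T_0$ the exponential may be omitted.

### A product formula

Let $m=\dim\mathfrak a_{\tilde L}$. A *wall* $\mathsf w$ is the common facet of two adjacent chambers $R,R'$ of $\mathfrak a_{\tilde L}$. Let $n_{\mathsf w}$ be its unit normal pointing from $R$ to $R'$.

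**Lemma 7.1.** *Let $(c_R)_{R\in\mathcal P(\tilde L)}$ be matrix-valued power series with $c_R(0)=1$. Assume that for each wall, $c_{R'}c_R^{-1}$ depends only on $\langle\zeta,n_{\mathsf w}\rangle$, and let $j_{\mathsf w}$ be its derivative at $0$. Then*
$$\mathcal V(c):=\Big(\sum_R\epsilon_{\tilde R}\,c_R\Big)(0)=\frac1{m!}\sum_{\mathsf w_1,\dots,\mathsf w_m}v(\mathsf w_1,\dots,\mathsf w_m)\,j_{\mathsf w_1}\cdots j_{\mathsf w_m}.$$
*The scalars $v$ depend only on the chambers, and they vanish unless the $n_{\mathsf w_i}$ are linearly independent.*

*Proof.* Work in the ring of families of power series that agree on walls. By (C3), $\mathcal V$ is defined on this ring. It sees only the homogeneous component of degree $m$, and it kills the ideal $\mathfrak I$ generated by the linear forms that are the same on every chamber.

If $\xi$ is parallel to a wall, then $c_R^{-1}\partial_\xi c_R=c_{R'}^{-1}\partial_\xi c_{R'}$ identically in $\zeta$. Hence
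$$c^{-1}\partial_\xi c\,(\zeta)=\sum_I\zeta^I\ell_I(\xi),$$
where each $\ell_I$ is a family of linear maps that agree on walls. Put $\xi=\zeta$. For the homogeneous components of $c$, this gives $k\,c^{(k)}\equiv c^{(k-1)}\ell_0$ modulo $\mathfrak I$. Therefore $\mathcal V(c)=\mathcal V(\ell_0^m)/m!$. The $j_{\mathsf w}$ are the jumps of the normal derivative of $\ell_0$.

It remains to prove $\mathcal V(\ell^m)=\sum v\,j_{\mathsf w_1}(\ell)\cdots j_{\mathsf w_m}(\ell)$ with symmetric coefficients $v$. By polarization and multilinearity, it suffices to treat scalar $\ell$ in a nonempty open set. So let $\ell_R=\langle\cdot,Y_R\rangle$ for a positive family. By (C2), $\mathcal V(\ell^m)/m!$ is the volume of the polytope with support function $\ell$.

Let $\vartheta$ be the standard Gaussian. The Hessian of $\ell*\vartheta$ is
$$\sum_{\mathsf w}j_{\mathsf w}(\ell)\,\vartheta_{\mathsf w}\ n_{\mathsf w}\otimes n_{\mathsf w},\qquad\vartheta_{\mathsf w}(x)=\int_{\mathsf w}\vartheta(x-y)\,dy.$$
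It is positive definite, and $\ell*\vartheta-\ell$ is bounded. So the gradient of $\ell*\vartheta$ is a diffeomorphism onto the interior of the polytope, and the volume is the integral of the Hessian determinant. The Cauchy–Binet formula gives the result, with $v=\det(n_{\mathsf w_1},\dots,n_{\mathsf w_m})^2\int\prod_i\vartheta_{\mathsf w_i}$ for independent normals and $v=0$ otherwise. ∎

**Proposition 7.2.** *The trace norm of $\mathcal M_{\tilde L}(S,T,\nu)A_S(\tilde u,\nu)$ is integrable over $i\mathfrak a_{\tilde L}^*$.*

*Proof.* Restrict the family in (7.1) to $\mathcal A(S,\sigma)^{\mathfrak F}$. For adjacent $R,R'$, factor $M_{S_{R'}|S_R}$ along a minimal gallery. The roots $\beta$ that occur vanish on the wall between $R$ and $R'$, so Lemma 7.1 applies. By unitarity,
$$\|j_{\mathsf w}\|\ll\sum_\beta\big(1+m_\beta(\sigma,\langle\nu,\beta^\vee\rangle)\big),$$
where $\beta$ runs over the roots restricting to a nonzero multiple of $n_{\mathsf w}$ on $\mathfrak a_{\tilde L}$. On this space, therefore,
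$$\|\mathcal M_{\tilde L}(S,T,\nu)\|\ll\sum_{\beta_1,\dots,\beta_m}\prod_i\big(1+m_{\beta_i}(\sigma,\langle\nu,\beta_i^\vee\rangle)\big),$$
where the $\langle\nu,\beta_i^\vee\rangle$ form a system of coordinates on $i\mathfrak a_{\tilde L}^*$.

Since $\tilde u\nu=\nu$, the operator $(1+\rho_{S,\nu}(\mathbf D))^kA_S(\tilde u,\nu)$ is $A_S(\tilde u,\nu)$ formed with a derivative of $f$. It is thus bounded uniformly in $\nu$. By (3.1), the projection of $A_S(\tilde u,\nu)$ to $\mathcal A(S,\sigma)^{\mathfrak F}$ has norm $O((1+\|\nu\|^2+|\lambda_\sigma|)^{-k})$ for every $k$.

Multiply the two bounds by $\dim\mathcal A(S,\sigma)^{\mathfrak F}$, integrate in the coordinates $\langle\nu,\beta_i^\vee\rangle$, and sum over $\sigma$. By (S3), the result is finite for large $k$. ∎

### The fine spectral expansion

**Theorem 7.3.** *Let $f\in C_c^\infty(\tilde G(\mathbb A))$ be $\mathbf K$-finite on both sides. For every cuspidal datum $\chi$ and every $T\in\mathfrak a_0$,*
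$$J^T_\chi(f,\omega)=\sum_{M/W}\frac1{|W(M)|}\sum_{\tilde u\in W^{\tilde G}(M)}\frac1{|\det(\tilde u-1\,|\,\mathfrak a_M/\mathfrak a_{\tilde L})|}$$
$$\times\int_{i\mathfrak a_{\tilde L}^*}\operatorname{tr}\Big(\mathcal M_{\tilde L}(S,T,\nu)\,M_{S|\tilde uS}(\nu)\,\rho_{S,\nu}(\tilde u,f,\omega)\,\Pi_\chi\Big)\,d\nu,$$
*where $M$ runs over the Levi subgroups up to conjugacy and $S\in\mathcal P(M)$ is arbitrary. The same expression without $\Pi_\chi$ equals $\sum_{\mathfrak o}J^T_{\mathfrak o}(f,\omega)$. It converges absolutely in trace norm, so it may be expanded over $\chi$ and $\sigma$ in any order.*

*Proof.* Take $\tilde P=\tilde G$ and $g=1$ in Corollary 6.4, with $B_\varepsilon$ in place of $B$. This gives the stated formula for $J_\chi^{T,B_\varepsilon}$, with the extra factor $B_\varepsilon(\sqrt{\rho_{S,\nu}(\mathbf D)})$ inside the trace.

Let $\varepsilon\to0$. The left side tends to $J^T_\chi(f,\omega)$ by Corollary 5.3. The extra factor is uniformly bounded and tends strongly to $1$, so Proposition 7.2 allows us to pass to the limit on the right. Finally, sum over $\chi$, using Proposition 7.2 and Theorem 5.2. ∎

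**Remark 7.4.** At $T=T_0$ this is the twisted trace formula of [LW, 14.3.1]. The formula is printed there with $M_{S|\tilde uS}(0)$ in place of $M_{S|\tilde uS}(\nu)$. The two operators agree when $S$ lies in some $R\in\mathcal P(\tilde L)$, because then $\tilde uS\subset R$ as well and $\nu\in i\mathfrak a_R^*$. Lemma 6.2 allows this choice of $S$ for each $\tilde u$. We make no claim about that substitution for other choices of $S$.
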